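\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\D}{\mathcal D}
\newcommand{\Cb}{\underline{\mathcal C}}
\newcommand{\I}{\mathcal I}
\newcommand{\scrim}{\mathcal I^-}
\newcommand{\scrip}{\mathcal I^+}
\newcommand{\cN}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\pu}{\partial_u}
\newcommand{\pv}{\partial_v}
\newcommand{\pt}{\partial_\tau}
\newcommand{\ash}{{\vec a^{\,\sharp}}}
\newcommand{\e}{\mathrm e}
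\newcommand{\cupx}{\mathbin{\overline\cup}}

\title{Scattering and Polyhomogeneity From Past to Future\\ Null Infinity: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kadar and Kehrberger showed that a large class of quasilinear wave equations can be solved near spacelike infinity from data on an ingoing null cone and on past null infinity, and that the solution inherits asymptotic expansions from the data. We give a short, self-contained proof. Existence needs a single energy estimate, with multiplier $v\pv-u\pu$. The passage of expansions from past null infinity to spacelike infinity becomes a few lines of algebra, thanks to an operator that acts on free solutions like the scaling vector field and near past null infinity like $u\pu$. The same argument covers long-range potentials and perturbations that move the light cones. It uses neither time integrals nor Nash--Moser iteration.
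\end{abstract}

\tableofcontents

\section{Introduction}

Let $u=(t-r)/2$ and $v=(t+r)/2$ be null coordinates on Minkowski spacetime, and let $\D=\{u\le u_0,\ v\ge v_0\}$ with $u_0<0<v_0$. This region is bounded to the past by the cone $\Cb=\{v=v_0\}$ and by past null infinity $\scrim$. It reaches spacelike infinity $I^0$ and future null infinity $\scrip$. Our goal is a simple proof of the following theorem, which we first state informally.

\begin{thm}[{Kadar--Kehrberger \cite[Theorem 1.1]{KK25}, informal version}]\label{thm:main}
For short-range, possibly quasilinear, perturbations of the wave equation, data on $\Cb\cup\scrim$ determine a solution in $\D$ once $|u_0|$ is large. If the data are polyhomogeneous, then the solution is polyhomogeneous at $\scrim$, $I^0$ and $\scrip$, with coefficients that can be found by iteration. Finite expansions of the data give finite expansions of the solution.
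\end{thm}

The precise statements are Theorems \ref{thm:scat} and \ref{thm:exp} and Corollary \ref{cor:phg}; the iteration is described in \S\ref{sec:coeff}. They contain the main results \cite[Theorems 1.4 and 1.5]{KK25}, with one necessary correction that is explained in Remark \ref{rem:counter}.

\subsection{Earlier work and an overview of the ideas}

Hintz and Vasy showed how polyhomogeneity travels from $I^0$ to $\scrip$ \cite{HV20}, and they proved weighted estimates at both ends of null infinity \cite{HV23}. The step from $\scrim$ to $I^0$ is harder, because the angular part of the wave operator is negligible at null infinity but not at $I^0$. The free equation with conformally regular data is treated in \cite{MTV25}. For conormal data and nonlinear equations, the only proof known to us is that of \cite{KK25}, which is applied in \cite{KK26}. It uses two energy momentum tensors and several multipliers, selected according to the region and the decay rate, and a Nash--Moser iteration when the light cones depend on the solution. In the presence of incoming radiation, its expansions at $I^0$ come from iterated time integrals of the solution.

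With $\psi=r\phi$, $X=u\pu$ and $Y=v\pv$, the linear equation takes the form $(XY+W)\psi=F$. Here $W$ commutes with the scaling field $X+Y$ and gains decay at both null infinities. We proceed as follows.

\medskip\noindent\textbf{\textit{Step 1):} Scattering.}
Repeated integration of $XY$ gives an approximate solution whose error decays fast at $\scrim$. For fast decay, the weight of our function spaces decreases along all future causal directions, so one energy identity covers all of $\D$. The remainder then solves an ordinary Cauchy problem with small source.

\medskip\noindent\textbf{\textit{Step 2):} Expansions.}
Let $X^{-1}$ denote integration from $\scrim$. Once the incoming radiation has been subtracted, the equation reads
\begin{equation}\label{eq:key}
(A-Z_0)\psi=X^{-1}F,\qquad Z_0=-X-Y,\qquad A=-X+X^{-1}W,\qquad [A,Z_0]=0 .
\end{equation}
Since $A$ equals $-X$ to leading order at $\scrim$, some polynomial in $A$ removes the expansion of $\psi$ there. What is left decays at $I^0$ by Step 1). By \eqref{eq:key}, we may replace $A$ by $Z_0$ in this polynomial, and that is precisely an expansion at $I^0$. At $\mathcal I^\pm$, ODE arguments suffice.

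\medskip\noindent\textbf{\textit{Step 3):} Coefficients.}
These are computed by the algorithm of \cite{KK25}, whose justification is now immediate.

\medskip
The operator $A$, and the reduction of the whole scattering problem to one estimate, appear to be new. The other ingredients are not. The function spaces, the iteration of $XY$, commutation with polynomials in the scaling field, and the absorption of long-range terms by a bounded factor in the multiplier all occur in \cite{KK25}. Our energy estimate is a relative of those in \cite{HV20,HV23,KK25}, and the ODE argument at $\scrip$ is a variant of that in \cite{HV20}. The description of expansions by Euler vector fields goes back to Melrose \cite{Mel93}, and the reduction of a characteristic problem to a Cauchy problem is due to Rendall \cite{Ren90}. Correcting an approximate solution by an energy estimate is a common strategy in scattering problems; see \cite{LS17,AK26}.

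\subsection{The framework}

Put $x=\log|u|$, $y=\log v$ and $\tau=y-x$, so that $X=\partial_x$ and $Y=\partial_y$. Let $\Omega_1,\Omega_2,\Omega_3$ be the rotation fields and $\Delta=\sum\Omega_i^2$. A \emph{word} $D$ is a product of $|D|\geq0$ of the fields $X,Y,\Omega_i$. For $\vec a=(a_-,a_0,a_+)$, let
\[
\rho_-=\frac vr,\qquad \rho_0=\frac r{|u|v},\qquad \rho_+=\frac{|u|}r,\qquad \mu=\rho_-\rho_+,\qquad w=w_{\vec a}=\rho_-^{-a_-}\rho_0^{-a_0}\rho_+^{-a_+}.
\]
Then $\rho_\pm$ depend only on $\tau$, and
\[
\rho_-+\rho_+=1,\qquad r^{-1}=\mu\rho_0,\qquad |u|v\,r\Box\phi=(XY+\mu\Delta)\psi .
\]
We write $g\in H^{\vec a;k}$ if $wDg\in L^2(\D;dx\,dy\,d\omega)$ for $|D|\le k$, and set $H^{\vec a}=\bigcap_kH^{\vec a;k}$. Using $L^\infty$ instead of $L^2$ defines $C^{\vec a}$. The spaces $H^a$ and $C^a$ on $\Cb$ and on $\scrim$ are defined with the weights $|u|^a$ and $v^a$, respectively. Finally, $g\in\tilde H^{\vec a}$ means that $r^k\pv^kg\in H^{\vec a}$ for all $k$, and likewise for $\tilde C^{\vec a}$.

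\begin{defi}[The equations]\label{def:eq}
Fix weights with
\begin{equation}\label{eq:adm}
a_+<a_0<a_-,\qquad a_+<0,\qquad a_->-1 .
\end{equation}
Let $\sigma=\max(0,-a_-)$, let $0<\delta\le\min(\frac12,1-\sigma)$, and put $\ash=(\max(a_-,\delta),a_0,a_+)$. We consider
\begin{equation}\label{eq:main}
L\psi=F+\cN(\psi),\qquad L=XY+W,\qquad F\in H^{\ash}.
\end{equation}
The \emph{short-range} part $\cN(\psi)$ is a finite sum of monomials
\begin{equation}\label{eq:short}
c\,D_1\psi\cdots D_n\psi,\qquad n\ge1,\quad |D_1|\le2,\quad |D_2|,\dots,|D_n|\le1,\qquad c\in\rho_-^\sigma\mu^{\kappa/2}r^{-\delta}C^{(1-n)\vec a},
\end{equation}
where $\kappa$ is the largest number of rotations in any one $D_i$. The \emph{long-range} part $(W-\mu\Delta)\psi$ is a finite sum of monomials $cD_1\psi$ with $|D_1|\le1$ and $c=c(\tau,\omega)\in\rho_-^\sigma\mu^{\kappa/2+\delta}C^{\vec 0}$.
\end{defi}

\begin{defi}[The data]\label{def:data}
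The data are $\psi^{\Cb}\in H^{a_-}(\Cb)$ and $\psi^{\I}\in H^{a_0}(\scrim)$ with $\psi^{\I}|_{v=v_0}=0$. We require $\psi^{\I}=0$ unless $a_-<0$. A function $\psi$ \emph{attains the data} if $\psi|_{\Cb}=\psi^{\Cb}$ and if $\pv\psi\to\pv\psi^{\I}$ in $L^2([v_0,v_1]\times S^2)$ as $u\to-\infty$, for every $v_1$.

If some $D_1$ equals $Y^2$, we also require $\Cb$ to be characteristic, in the following sense.
\begin{itemize}
\item[(C)] If $\psi\in H^{\vec a}$ attains the data and solves, along an end of $\Cb$, equation \eqref{eq:main} with these monomials deleted, then the total coefficient of $Y^2\psi$ in $\cN(\psi)$ vanishes there.
\end{itemize}
The problem is \emph{compatible with no incoming radiation} if $\psi^{\I}=0$, $F\in\rho_-\tilde H^{\vec a}$, and every coefficient in $W$ and $\cN$ has the form $c=\rho_-^{1-m}\tilde c$ with $\tilde c\in\tilde C^{(1-n)\vec a}$. Here $m$ is the number of the $D_i$ that contain $Y$.
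\end{defi}

\begin{rem}[Comparison with \cite{KK25}]
Our $H^{\vec a}$ is the space $H_{\mathrm b}^{\vec a}(\D)$ of that paper, where $a_-\ge-\frac12$ is assumed. For $a_0<0$, Hardy's inequality shows that $\psi^{\I}\in H^{a_0}$ is equivalent to $v\pv\psi^{\I}\in H^{a_0}$.

Multiply the equation $\Box\phi=\mathcal P[\phi]+f$ of \cite{KK25} by $|u|vr$, and note that $(|u|v)^{-1}=\rho_-\rho_0^2\rho_+$. For small $\delta$, the conditions on $f$ and $\mathcal P$ in Definitions 5.2--5.4 and 6.2 of \cite{KK25} then imply those of Definition \ref{def:eq}. The only second order words that occur are $XY$ and $\Omega_i\Omega_j$, so (C) is void. The other second order words give the perturbations of the light cones studied in \cite[Appendix A]{KK25}, and (C) is the hypothesis made there. For these too, we ask for the factor $\mu^{1/2}$ whenever a rotation occurs.
\end{rem}

Let $Z_-=-X$, $Z_0=-X-Y$ and $Z_+=-Y$. The letters $p,q$ always denote monic polynomials with real roots.

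\begin{defi}[Expansions]\label{def:exp}
A function $g\in H^{\vec a}$ has an \emph{expansion to order $\vec b$}, written $g\in H^{\vec a}[\vec b\,]$, if there are $p_-,p_0,p_+$ such that
\[
\prod_{\bullet\in S}p_\bullet(Z_\bullet)\,g\in H^{\vec a(S)}\qquad\text{for all }S\subset\{-,0,+\}.
\]
Here $\vec a(S)$ is $\vec a$ with $a_\bullet$ replaced by $\max(a_\bullet,b_\bullet)$ for $\bullet\in S$. The same definition applies to $C^{\vec a}$, to $\Cb$ (with $Z_-$), and to $\scrim$ (with $Z_0=-Y$). If only one weight is raised, we speak of an expansion at the corresponding boundary.
\end{defi}

We check in \S\ref{sec:ode} that this describes a finite sum of terms $\rho_\bullet^z\log^k\rho_\bullet$ plus an error of order $b_\bullet$, jointly at the corners. Polyhomogeneous functions are those with expansions to all orders.

\subsection{Statement of the results}

\begin{thm}[Scattering]\label{thm:scat}
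In the setting of Definitions \ref{def:eq} and \ref{def:data}, the following holds after decreasing $u_0$. If $\cN=0$, then $u_0$ need not be changed.
\begin{itemize}
\item[a)] Equation \eqref{eq:main} has a solution $\psi\in H^{\vec a}$ that attains the data.
\item[b)] Every solution in $H^{\vec a;5}$ that attains the data equals $\psi$ for $u\le3u_0$. If no $D_1$ equals $X^2$, so that $\{u=u_0\}$ is null, it equals $\psi$ on all of $\D$.
\item[c)] If the problem is compatible with no incoming radiation, then $(r\pv)^k\psi\in H^{\vec a}$ for all $k$.
\end{itemize}
\end{thm}

\begin{thm}[Propagation of expansions]\label{thm:exp}
Let $\vec b\ge\vec a$ satisfy $b_+<b_0<b_-$. Suppose that $\psi^{\Cb}$, $\psi^{\I}$, $F$ and the coefficients $c$ have expansions to orders $b_-$, $b_0$, $\vec b$ and $\vec b-n\vec a$, respectively, each in the space in which it was assumed to lie. Then $\psi\in H^{\vec a}[\vec b\,]$.
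\end{thm}

\begin{cor}\label{cor:phg}
\begin{itemize}
\item[a)] If the data, $F$ and the coefficients are polyhomogeneous, then so is $\psi$.
\item[b)] Let $a_+\le b_+<a_0$ and $F\in H^{a^\sharp_-,a_0,b_+}$. If $b_+<0$, then $\psi\in H^{a_-,a_0,b_+}$.
\item[c)] If instead $b_+>0$ is not an integer, suppose that the coefficients have expansions at $\scrip$ into positive integer powers, to some order greater than $b_+$. Then, near $\scrip$,
\[
\psi\in\sum_{0\le j<b_+}\rho_+^j\,\psi_j(u,\omega)+H^{a_-,a_0,b_+},\qquad\text{with $\psi_j$ of weight $a_0$.}
\]
\end{itemize}
\end{cor}

\begin{rem}[The hypothesis on the coefficients]\label{rem:counter}
In \cite[Theorems 1.5, 8.1a), 8.2a)]{KK25}, an expansion into integer powers is asserted for coefficients that are merely conormal. When $a_0\le0$, Theorem 1.5 there reduces to part b). When $a_0>0$, some hypothesis as in part c) is unavoidable. Indeed, $\psi=|u|^{-3}(1+r^{-1/2})$ has no incoming radiation and solves
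\[
(XY+\mu\Delta)\psi=c\psi,\qquad c=\frac{3\rho_-(2+\rho_+)}{4(1+r^{1/2})}.
\]
This potential is short-range for $\vec a=(\frac52,2,-1)$, and $F=0$. Nevertheless $\psi$ contains the power $r^{-1/2}$ at $\scrip$.
\end{rem}

\begin{rem}[Scope]
Like \cite[Theorems 1.4 and 1.5]{KK25}, our statements concern infinitely conormal data. We do not reprove the versions with finitely many derivatives, the results on more rapidly growing data, or the applications to gravity in that paper. In other dimensions, the extra $r^{-2}$ potential becomes part of $W$, and only the numbers in the Sobolev embeddings change.
\end{rem}

\subsection{Structure of the paper}

Sections \ref{sec:prelim} and \ref{sec:ode} collect elementary facts on products and ODEs, and \S\ref{sec:energy} contains the energy estimate. Theorem \ref{thm:scat} is proved in \S\ref{sec:scat} and Theorem \ref{thm:exp} in \S\ref{sec:prop}. In \S\ref{sec:index}, we read off the index sets and compute the coefficients.

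Besides Borel's lemma and Seeley's extension operator \cite{See64}, we quote only the local theory of the Cauchy problem \cite[Chapter 6]{Hor97}: a quasilinear wave equation with smooth coefficients, and with smooth data on a slice that is spacelike for these data, has a smooth solution near the slice, which is unique in its domain of dependence.

\section{Preliminaries: products}\label{sec:prelim}

All derivatives of $\log w$ are bounded. Hence Sobolev embedding on unit cubes in $(x,y)$ gives $|g|\lesssim w^{-1}\|g\|_{H^{\vec a;3}}$. In particular $H^{\vec a}\subset C^{\vec a}$. Similarly, restriction maps $H^{\vec a}$ to $H^{a_-}(\Cb)$.

Consider a monomial of $\cN$. If $g_1,\dots,g_n\in H^{\vec a}$ and one of them lies in $H^{\vec d}$, then
\begin{equation}\label{eq:gain}
c\,D_1g_1\cdots D_ng_n\in\rho_-^\sigma r^{-\delta}H^{\vec d},\qquad\text{and also}\qquad WH^{\vec d}\subset\rho_-^\sigma\mu^\delta H^{\vec d}.
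\end{equation}
We will often write \eqref{eq:main} as
\[
XY\psi=\G(\psi):=F+\cN(\psi)-W\psi .
\]
By \eqref{eq:gain}, $\G$ maps $H^{\vec a}$ to $H^{\ash}$, and it improves differences by a factor $\mu^\delta$.

The spaces $H^{\vec a}[\vec b\,]$ are preserved by words. They are vector spaces, since each $p_\bullet$ may be replaced by a multiple.

\begin{lemma}\label{lem:prod}
If $f\in C^{\vec a'}[\vec b']$ and $g\in H^{\vec a}[\vec b\,]$, then $fg\in H^{\vec a+\vec a'}[\min(\vec a+\vec b',\vec a'+\vec b)]$.
\end{lemma}

\begin{proof}
Given $p$ and $q$, let $p*q$ be the least common multiple of the polynomials $(z-\zeta-\zeta')^{m+m'-1}$, where $\zeta,\zeta'$ are roots of $p,q$ with multiplicities $m,m'$. By the Chinese remainder theorem and the binomial formula, $(p*q)(z+z')$ lies in the ideal generated by $p(z)$ and $q(z')$. By the Leibniz rule, $(p*q)(Z_\bullet)(fg)$ is therefore a sum of products in each of which $p(Z_\bullet)$ falls on $f$ or $q(Z_\bullet)$ falls on $g$. Apply this for each $\bullet\in S$.
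\end{proof}

Under the hypotheses of Theorem \ref{thm:exp}, we conclude that for $\vec a\le\vec d\le\vec b$,
\begin{equation}\label{eq:gainN}
\psi\in H^{\vec a}[\vec d\,]\quad\Longrightarrow\quad\cN(\psi)\in H^{\ash}[\min(\vec d+\delta,\vec b)],
\end{equation}
where $\delta$ is added to each entry. In the same way, $W$ raises the order of an expansion at $\mathcal I^\pm$ from $d$ to $\min(d+\delta,b_\pm)$, and it preserves the weight at $I^0$.

\section{ODE lemmata}\label{sec:ode}

The inequalities \eqref{eq:adm} enter through the two functions
\begin{equation}\label{eq:ab}
\alpha:=X\log w=a_-\rho_++(a_0-a_+)\rho_-,\qquad \beta:=-Y\log w=(a_--a_0)\rho_+-a_+\rho_- .
\end{equation}
With $y_0=\log v_0$, let $X^{-1}g=-\int_x^\infty g\,dx'$ and $Y^{-1}g=\int_{y_0}^yg\,dy'$.

\begin{lemma}\label{lem:hardy}
If $a_->0$ and $a_+<a_0$, then $X^{-1}$ is bounded on $H^{\vec a;k}$ and commutes with words. If $a_0<a_-$ and $a_+<0$, then $Y^{-1}$ is bounded on $H^{\vec a;k}$, and functions in $H^{a_-}(\Cb)$, extended independently of $v$, lie in $H^{\vec a}$.
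\end{lemma}

\begin{proof}
In the first case $\alpha\ge\epsilon>0$, so $|wX^{-1}g|\le\int_x^\infty e^{-\epsilon(x'-x)}|wg|\,dx'$, and Young's inequality applies. In the second case $\beta\ge\epsilon>0$, so $w$ decays exponentially in $y$, and we argue in the same way. For derivatives, note that $Y^{-1}$ commutes with $X,\Omega_i$ and that $YY^{-1}=1$.
\end{proof}

If $a_-<0$, then $v^{-a_0}w$ decays exponentially in $|\tau|$, so $\psi^{\I}\in H^{\vec a}$ as well. Thus
\[
\psi_0:=\psi^{\Cb}+\psi^{\I}\in H^{\vec a}
\]
attains the data and satisfies $XY\psi_0=0$.

The surface $v/|u|=v_0/|u_0|$ cuts $\D$ into a past and a future part. The past part is a product in the coordinates $(v/|u|,1/v,\omega)$, and the Euler fields $\varrho\partial_\varrho$ of the first two coordinates are $Z_-$ and $Z_0$. The future part is a product in $(|u|/v,1/|u|,\omega)$, with Euler fields $Z_+$ and $Z_0$. In the next lemma, $Z=\varrho\partial_\varrho$ is one of these fields, and we display only the weight at $\varrho=0$.

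\begin{lemma}\label{lem:euler}
If $g\in H^a$, $p(Z)g\in H^b$ and $p(b)\ne0$, where $b>a$, then
\[
g\in\sum\varrho^z(\log\varrho)^kg_{z,k}+H^b .
\]
The sum is over the roots $z\in(a,b)$ of $p$ and over $k$ less than their multiplicities. The $g_{z,k}$ are independent of $\varrho$ and have the same weight as $g$ at the other boundary.
\end{lemma}

\begin{proof}
For $z\neq b$, the operator $Z-z=\varrho^zZ\varrho^{-z}$ has a bounded right inverse on $H^b$. We integrate from $\varrho=0$ if $z<b$ and from the other endpoint if $z>b$, and use Young's inequality. So $p(Z)$ has a bounded right inverse $R$. The function $\Pi g:=g-Rp(Z)g\in H^a$ is annihilated by $p(Z)$, and hence is a sum of the stated form over the roots $z>a$. The terms with $z>b$ lie in $H^b$.
\end{proof}

At a corner, the operators belonging to the two variables commute. For $g\in H^{\vec a}[\vec b\,]$, multiplying out
\[
g=\big(\Pi_\pm+R_\pm p_\pm(Z_\pm)\big)\big(\Pi_0+R_0p_0(Z_0)\big)g
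\]
gives four terms. In each variable, each term is either a finite sum as above or an error of weight $b_\bullet$. (If $p_\bullet(b_\bullet)=0$, first lower $b_\bullet$ slightly.) Conversely, $(Z-z)^{k+1}$ annihilates $\varrho^z(\log\varrho)^k$. So Definition \ref{def:exp} has the usual meaning.

The last lemma will provide the transversal derivatives along $\Cb$.

\begin{lemma}\label{lem:transport}
Let $M>0$ and $g\in C^0(\Cb)$. Let $B,B^0,\dots,B^3$ be polynomials in $U$ with coefficients in $C^0(\Cb)$. Then
\begin{equation}\label{eq:transport}
XU-MU=g+e^{-\delta x}\big(B+B^0XU+B^i\Omega_iU\big)
\end{equation}
has a solution $U\in C^0$ on some end $\{x\ge x_1\}$ of $\Cb$. If the equation is linear, any end on which $e^{-\delta x}|B^0|\le\frac12$ will do.
\end{lemma}

\begin{proof}
Prescribe $U=0$ at $x=N$, solve for $XU$, and follow the characteristics towards decreasing $x$. Along them, $\dot U-MU=f$ implies $|U|\le M^{-1}\sup|f|$. Apply this to $U$ and to the $\Omega_iU$. By continuity, they stay below $1+M^{-1}\sup(|g|+|\Omega g|)$ for $x\ge x_1$, with $x_1$ independent of $N$. The equations for higher angular derivatives are linear in the top order terms, with coefficients $O(e^{-\delta x})$, so Gr\"onwall's inequality bounds them uniformly. If \eqref{eq:transport} is linear, this also applies to $U$ and $\Omega_iU$. The $X$-derivatives are bounded by the equation. Now let $N\to\infty$ along a subsequence.
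\end{proof}

\section{The energy estimate}\label{sec:energy}

In this section we work on all of $\R^2_{x,y}\times S^2$. With $s=x+y$, we have $X=\partial_s-\pt$ and $Y=\partial_s+\pt$, so
\[
XY+\mu\Delta=-\pt^2+\partial_s^2+\mu(\tau)\Delta .
\]
Let $E_i$ run through the divergence-free fields $\pt,\partial_s,\mu^{1/2}\Omega_j$, and put $|\Phi|_\e^2=|\Phi|^2+\sum|E_i\Phi|^2$.

\begin{prop}\label{prop:energy}
Let $a_+<0<a_-$ and $a_+<a_0<\min(a_-,2a_--1)$. There is $\epsilon>0$, depending only on $\vec a$, with the following property. Let
\[
P=XY+\mu\Delta+h^{ij}E_iE_j,\qquad |Dh|\le\epsilon\quad\text{for }|D|\le1,
\]
and let $\Phi$ be twice continuously differentiable and vector-valued on a region $\mathcal R$, with $w|\Phi|_\e\in L^2(\mathcal R)$. Suppose that each boundary face of $\mathcal R$ is, with respect to $P$, either spacelike or null with $\pt$ pointing outwards, or null with $\Phi=0$ on it. Then, for every $K$,
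\[
|P\Phi|\le K\mu^\delta|\Phi|_\e+|G|\quad\Longrightarrow\quad\big\|w|\Phi|_\e\big\|_{L^2(\mathcal R)}\le C(\vec a,\delta,K)\,\|wG\|_{L^2(\mathcal R)} .
\]
\end{prop}

\begin{proof}
Let $g^{ij}$ be the symmetric part of $\operatorname{diag}(-1,1,1,1,1)+h$. For $\lambda>0$, consider the energy current of $\pt$,
\[
J=\big(g^{ij}E_i\Phi\cdot E_j\Phi+\lambda|\Phi|^2\big)\pt-2g^{ij}(\pt\Phi\cdot E_j\Phi)E_i .
\]
For $h=0$, the relations $\pt w^2=-(\alpha+\beta)w^2$, $\partial_sw^2=(\alpha-\beta)w^2$ and $\pt\mu=(\rho_+-\rho_-)\mu$ give
\begin{multline}\label{eq:identity}
-w^{-2}\operatorname{div}(w^2J)=\alpha|Y\Phi|^2+\beta|X\Phi|^2+\gamma\mu|\Omega\Phi|^2\\
+\lambda\big((\alpha+\beta)|\Phi|^2-2\Phi\cdot\pt\Phi\big)+2\pt\Phi\cdot P\Phi,
\end{multline}
where
\[
\gamma=\alpha+\beta-\rho_++\rho_-=(2a_--a_0-1)\rho_++(a_0-2a_++1)\rho_- .
\]
By hypothesis, $\alpha,\beta,\gamma$ have positive lower bounds. The commutators $[E_i,E_j]$ are bounded combinations of the $E_k$, so $h$ changes \eqref{eq:identity} only by $O(\epsilon|\Phi|^2_\e)$. Choose first $\lambda$ and then $\epsilon$ small. The right-hand side is then at least $c_0|\Phi|_\e^2-2|\Phi|_\e|P\Phi|$, and $d\tau(J)\ge c_0|\Phi|^2_\e$, for some $c_0>0$.

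Now replace $w^2$ by the comparable weight $\tilde w^2=w^2\exp\big(-2Kc_0^{-1}\int_{-\infty}^\tau\mu^\delta\big)$. This adds at least $2K\mu^\delta|\Phi|_\e^2$, so
\[
-\operatorname{div}(\tilde w^2J)\ge\tilde w^2\big(c_0|\Phi|_\e^2-2|\Phi|_\e|G|\big).
\]
Integrate over $\mathcal R$. The current $J$ is future causal, so its outward flux through faces of the first kind is nonnegative. On faces of the second kind the flux vanishes, because $d\Phi$ is a multiple of the null conormal. There is no contribution from infinity, since $w^2J\in L^1(\mathcal R)$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Scattering theory}\label{sec:scat}

We now prove Theorem \ref{thm:scat}.

\subsection{Existence}

\textit{Step 1: Solving to infinite order at $\Cb$.}
Put $M=a_-^\sharp>0$. We look for $\varphi_k\in H^M(\Cb)$ such that $\varphi=\sum_{k\ge1}\varphi_k(y-y_0)^k/k!$ solves $XY\varphi=\G(\psi_0+\varphi)$ as a formal series. Applying $Y^{k-1}$ and restricting to $\Cb$ gives
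\begin{equation}\label{eq:jets}
X\varphi_k=g_k+(\text{monomials containing some }\varphi_j),\qquad g_k\in H^M(\Cb).
\end{equation}
If no $D_1$ equals $Y^2$, only $j\le k$ occur. Otherwise, we determine $\varphi_1$ from the equation with those monomials deleted. By (C), the full equation then holds for $k=1$, and $\varphi_{k+1}$ drops out of \eqref{eq:jets} for every $k$.

By the bounds on the coefficients and $M\ge a_-$, equation \eqref{eq:jets} has the form \eqref{eq:transport} for $U=|u|^M\varphi_k$. It is linear for $k\ge3$, because two factors together carry at most $k+2<2k$ derivatives $Y$. The function $B^0$ comes from the coefficient of $XY\psi$ and is the same for all $k$. So, after decreasing $u_0$ for $k=1,2$, Lemma \ref{lem:transport} gives $\varphi_k\in C^M(\Cb)$ for all $k$. The monomials in \eqref{eq:jets} then lie in $C^{M+\delta}\subset H^M$, and applying $X^{-1}$ shows that $\varphi_k\in H^M(\Cb)$.

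Borel's lemma yields $\psi_1\in\psi_0+H^{\ash}$ which attains the data and for which $\G(\psi_1)-XY\psi_1$ is \emph{flat}, meaning that it vanishes to infinite order at $\Cb$.

\medskip\noindent\textit{Step 2: Solving to high order at $\scrim$.}
Define
\[
R_j=\G(\psi_j)-XY\psi_j,\qquad\psi_{j+1}=\psi_j+Y^{-1}X^{-1}R_j .
\]
Then $R_{j+1}=\G(\psi_{j+1})-\G(\psi_j)$. By Lemma \ref{lem:hardy} and \eqref{eq:gain}, each $\psi_j$ attains the data, each $R_j$ is flat, and $R_{j+1}\in\rho_-^{j\delta}H^{\ash}$. Fix $N>\max(a_-,1)$, so that Proposition \ref{prop:energy} applies to $\vec a'=(N,a_0,a_+)$. Choose $j$ so large that $R:=R_j\in H^{\vec a'}$, and put $\psi_*=\psi_j$.

\medskip\noindent\textit{Step 3: A Cauchy problem for the remainder.}
Extend $R$ by zero to $v<v_0$. Extend $\psi_*$ and the coefficients of $\cN$ across $\Cb$, keeping their weighted bounds and with support in $v\ge v_0/2$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. With a new and much more negative $u_0$, we solve
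\begin{equation}\label{eq:rem}
L\varphi=\chi(u/u_0)\big(\cN(\psi_*+\varphi)-\cN(\psi_*)\big)+G_m,\qquad G_m=\chi(u/u_0)\chi(m/r)R,
\end{equation}
on $\R^2\times S^2$. The source $G_m$ has compact support, and we start from $\varphi=0$ for very negative $\tau$.

Collect the terms of \eqref{eq:rem} with two derivatives on $\varphi$ into an operator $P$ as in Proposition \ref{prop:energy}. For a solution on $\{\tau\le T\}$, put
\[
\Phi=(D\varphi)_{|D|\le k},\qquad[\varphi]_k=\big\|w_{\vec a'}|\Phi|_\e\big\|_{L^2(\tau\le T)} .
\]
We claim that for $k\ge10$,
\begin{equation}\label{eq:commuted}
|P\Phi|\le K\mu^\delta|\Phi|_\e+\sum_{|D|\le k}|DG_m|,
\end{equation}
where $K$ depends on $k$ and on a bound for $[\varphi]_{k-1}$, but not on $u_0$, $m$ or $T$.

To see this, apply $D$ to \eqref{eq:rem} and remove $PD\varphi$. Every remaining term other than $DG_m$ contains $\varphi$, with at most $k+1$ derivatives. Single out the factor $D'\varphi$ with the most derivatives. Two factors together carry at most $k+3<2(k-3)$ derivatives, so any other factor $\varphi$ has at most $k-4$. By Sobolev embedding, all other factors are therefore $O(w_{\vec a}^{-1})$. Since $r^{-1}\lesssim\mu$ on the support of the nonlinearity, the term is $O(\mu^{\kappa/2+\delta}|D'\varphi|)$. The terms coming from $\mu\Delta$ obey the same bound with $\kappa=1$. Finally, $|D'\varphi|\lesssim|\Phi|_\e$ unless $D'$ consists of $k+1$ rotations. In that case $\kappa\ge1$ and $\mu^{1/2}|D'\varphi|\le|\Phi|_\e$. This proves \eqref{eq:commuted}.

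As long as $[\varphi]_{10}\le1$, we have $|Dh|\lesssim|u_0|^{-\delta}$ for $|D|\le1$. Propagation speeds are then bounded, so $\varphi$ has compact support in $\{\tau\le T\}$. For large $|u_0|$, Proposition \ref{prop:energy} gives
\[
[\varphi]_{10}\le C\|R\|_{H^{\vec a';10}(u\le u_0/2)}\le\tfrac12 .
\]
By continuity in $T$, this holds as long as the solution exists. Induction on $k$ in \eqref{eq:commuted} then bounds every $[\varphi]_k$, uniformly in $m$ and $T$. Hence $\varphi$ extends smoothly to any finite time, where it can be continued by local existence. So $\varphi$ is global.

Moreover, $\varphi=0$ for $v\le v_0$. Indeed, evaluate $h$ at $\psi_*$ instead of $\psi_*+\varphi$. For the resulting operator $P$, the cone $\Cb$ is null. On $\{v\le v_0,\tau\le T\}$ we have $G_m=0$ and $\varphi$ has compact support, so $|P\varphi|\le K\mu^\delta|\varphi|_\e$ there. Proposition \ref{prop:energy} applies with $G=0$.

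As $m\to\infty$, a subsequence converges locally smoothly to some $\varphi\in H^{\vec a'}$. Then $\psi=\psi_*+\varphi$ solves \eqref{eq:main} for $u\le u_0$ and attains the data. If $\cN=0$, no smallness is needed in any step, and we keep the original domain by extending $R$ across its boundary $u=u_0$. This proves a).

\subsection{Uniqueness}

Let $\psi'\in H^{\vec a;5}$ be a solution that attains the data. Its derivatives up to second order are continuous and $O(w^{-1})$, so $\G(\psi')\in H^{\ash;1}$. Integrating the equation from $\scrim$ and from $\Cb$ gives
\begin{equation}\label{eq:integral}
\psi'=\psi_0+Y^{-1}X^{-1}\G(\psi').
\end{equation}
Hence $\varphi=\psi'-\psi\in H^{\ash;1}\subset H^{\delta,-N,-N-1;1}$ for large $N$, and these weights are allowed in Proposition \ref{prop:energy}. Subtracting the two equations gives $|P\varphi|\le K\mu^\delta|\varphi|_\e$ for some $K$, with $h$ evaluated at our solution $\psi$. Also, $\varphi$ vanishes on the null cone $\Cb$.

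If $\{u=u_0\}$ is null, take $\mathcal R=\D$ to obtain $\varphi=0$. In general, put $\theta=x+(v_0/v)^{\delta/2}$ and take $\mathcal R=\D\cap\{\theta\ge\log|u_0|+1\}$, which contains $\D\cap\{u\le3u_0\}$. We have $\pt\theta<0$. The level sets of $\theta$ are spacelike for large $|u_0|$, since the principal symbol of $P$ at $d\theta$ is
\[
-\tfrac\delta2(v_0/v)^{\delta/2}+O(r^{-\delta})<0 .
\]
So $\varphi=0$ on $\mathcal R$, which proves b).

\subsection{Regularity with no incoming radiation}

Suppose that $\pv^j\psi\in r^{-j}H^{\vec a}$ for $j\le k$, which is true for $k=0$. Let $\Psi=v^{k+1}\pv^{k+1}\psi$. By \eqref{eq:integral}, $\Psi\in H^{\ash}$ and
\[
\Psi=X^{-1}\Big(v^{k+1}\pv^k\big(v^{-1}\G(\psi)\big)\Big).
\]
We have $v^{-1}F\in r^{-1}\tilde H^{\vec a}$. Each monomial of $v^{-1}\G(\psi)$ is $r^{m-1}\tilde c$ times $m$ factors $D\pv\psi$ and $n-m$ factors $D\psi$, or a sum of such products. Distribute $\pv^k$ by the Leibniz rule. A term that does not contain $\pv^{k+1}\psi$ lies in $r^{-k-1}H^{\vec a}$. In every other term, all $k$ derivatives have fallen on one factor. After multiplication by $v^{k+1}$, it is the original monomial with this factor replaced by a combination of words applied to $\Psi$, and \eqref{eq:gain} applies. Thus, for $d\ge0$,
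\[
\Psi\in\rho_-^dH^{\vec a}\quad\Longrightarrow\quad\Psi\in\rho_-^{\min(d+\delta,k+1)}H^{\vec a}.
\]
After finitely many steps, $\pv^{k+1}\psi\in r^{-k-1}H^{\vec a}$. This proves c), and with it Theorem \ref{thm:scat}.\qed

\section{Propagation of polyhomogeneity}\label{sec:prop}

We first treat the linear equation without incoming radiation, and then deduce the general case.

\begin{prop}\label{prop:linear}
Theorem \ref{thm:exp} holds if $\cN=0$ and $\psi^{\I}=0$.
\end{prop}

\begin{proof}
By \eqref{eq:integral}, we have
\begin{equation}\label{eq:first}
Y\psi=X^{-1}(F-W\psi).
\end{equation}

\noindent\textit{Step 1: Past null infinity.}
Suppose that $\psi$ has an expansion at $\scrim$ to order $d\ge a_-$. By \eqref{eq:first}, $Y\psi$ has one to order $d'=\min(d+\delta,b_-)$. Choose a polynomial $p$ that works for both $Y\psi$ and $\psi^{\Cb}$. Then, by Lemma \ref{lem:hardy},
\[
p(Z_-)\psi=p(Z_-)\psi^{\Cb}+Y^{-1}p(Z_-)Y\psi\in H^{d',a_0,a_+}.
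\]
After finitely many steps, we reach the order $b_-$.

\medskip\noindent\textit{Step 2: Spacelike infinity.}
For $\nu\in\{a_0,b_0\}$, let $\B^\nu$ consist of the functions in $H^{a_-,\nu,a_+}$ that have an expansion at $\scrim$ to order $b_-$. Consider
\[
A=Z_-+X^{-1}W .
\]
This operator commutes with $Z_0$ and preserves $\B^\nu$. For $d\ge a_-$, the difference $A-Z_-$ maps $H^{d,\nu,a_+}$ to $H^{d+\delta,\nu,a_+}$. We claim that
\begin{equation}\label{eq:kill}
\text{for each }g\in\B^\nu\text{ there is a polynomial }p\text{ with }p(A)g\in H^{b_-,\nu,a_+}.
\end{equation}
Indeed, if $g$ has weight $d$ at $\scrim$ and $p(Z_-)g$ has weight $b_-$, then $p(A)g\in\B^\nu$ has weight $\min(d+\delta,b_-)$. Repeating this proves \eqref{eq:kill}.

By hypothesis, there is a $q$ such that $G:=q(Z_0)X^{-1}F\in\B^{b_0}\cap H^{a_-^\sharp,b_0,a_+}$. By Step 1, $\Psi:=q(Z_0)\psi\in\B^{a_0}$. Since $A-Z_0=Y+X^{-1}W$, equation \eqref{eq:first} gives
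\[
(A-Z_0)\Psi=G .
\]
Choose one $p$ that satisfies \eqref{eq:kill} for both $\Psi$ and $G$, and put $\varphi=p(A)\Psi\in H^{b_-,a_0,a_+}$. Then $Y\varphi+X^{-1}W\varphi=p(A)G$. So $\varphi$ has no incoming radiation, and
\[
L\varphi=Xp(A)G\in H^{\max(b_-,\delta),b_0,a_+},\qquad\varphi|_{\Cb}\in H^{b_-}(\Cb).
\]
By Theorem \ref{thm:scat} with the weights $(b_-,b_0,a_+)$, this linear problem has a solution in $H^{b_-,b_0,a_+}$. By uniqueness in $H^{\vec a}$, that solution is $\varphi$.

Now write $p(z)-p(z')=Q(z,z')(z-z')$. Then
\[
p(Z_0)q(Z_0)\psi=\varphi-Q(A,Z_0)G\in\B^{b_0}.
\]
This verifies Definition \ref{def:exp} for $S\subset\{-,0\}$, with $p_0=pq$.

\medskip\noindent\textit{Step 3: Future null infinity.}
Let $z_1\le\dots\le z_J$ be the roots of $p_0$. For $0\le j\le J$, let $\Psi_j$ and $F_j$ be the results of applying $\prod_{i\le j}(Z_0-z_i)$ to $\psi$ and $F$. Then $L\Psi_j=F_j$. Since $Z_+=Z_0+X$, we obtain
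\begin{align}
Y\Psi_J&=X^{-1}(F_J-W\Psi_J),\label{eq:top}\\
(Z_+-z_{j+1})Y\Psi_j&=Y\Psi_{j+1}+F_j-W\Psi_j,\qquad 0\le j<J.\label{eq:down}
\end{align}
Both $\Psi_J$ and $F_J$ have weight $b_0$ at $I^0$. As $b_0>b_+$, the operator $X^{-1}$ preserves expansions at $\scrip$ up to order $b_+$ for this weight. Suppose that $\Psi_J$ has such an expansion to order $d$. By \eqref{eq:top}, $Y\Psi_J$ has one to order $\min(d+\delta,b_+)$. So does $\Psi_J$, because $Y=-Z_+$ only contributes a factor $z$ to the polynomial. Hence $\Psi_J$ has an expansion to order $b_+$.

The same induction, now using \eqref{eq:down} and the weight $a_0$ at $I^0$, gives expansions to order $b_+$ for $\Psi_{J-1},\dots,\Psi_0=\psi$ in turn. This settles $S\subset\{0,+\}$. The sets $S$ containing both $-$ and $+$ impose no further condition, since $\rho_-+\rho_+=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
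Let $\chi_-(\tau)$ be a cutoff that equals $1$ near $\scrim$ and $0$ near $\scrip$. Since $X\psi^{\I}=0$, we have $\chi_-\psi^{\I}\in H^{\vec a}[\vec b\,]$ and $L(\chi_-\psi^{\I})\in H^{\ash}[\vec b\,]$. The function $\psi-\chi_-\psi^{\I}$ has the data $\psi^{\Cb}$ and no incoming radiation, and it solves
\begin{equation}\label{eq:reduce}
L(\psi-\chi_-\psi^{\I})=F+\cN(\psi)-L(\chi_-\psi^{\I}).
\end{equation}
Let $\vec d_j=\min(\vec a+j\delta,\vec b)$. Like $\vec a$ and $\vec b$, each $\vec d_j$ has strictly decreasing entries. Trivially $\psi\in H^{\vec a}[\vec d_0]$. If $\psi\in H^{\vec a}[\vec d_j]$, then the right-hand side of \eqref{eq:reduce} lies in $H^{\ash}[\vec d_{j+1}]$ by \eqref{eq:gainN}. Proposition \ref{prop:linear} then gives $\psi\in H^{\vec a}[\vec d_{j+1}]$. For large $j$ we have $\vec d_j=\vec b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:phg} a) and b)]
For a), let $\vec b$ tend to infinity in Theorem \ref{thm:exp}. For b), suppose that $\psi\in H^{a_-,a_0,d}$. Then \eqref{eq:integral}, \eqref{eq:gain} and Lemma \ref{lem:hardy} improve $d$ to $\min(d+\delta,b_+)$, and we repeat.
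\end{proof}

\section{Index sets and computation of the coefficients}\label{sec:index}

\subsection{Index sets}

Counting roots in \S\ref{sec:prop} yields the index sets of \cite[Theorems 8.1 and 8.2]{KK25}.

We describe an index set $\E$ by its multiplicity function $m_\E$: the term $\rho^z\log^k\rho$ is allowed if $k<m_\E(z)$. As usual, $m_\E(z+1)\ge m_\E(z)$, and there are finitely many exponents below any bound. A polynomial is \emph{subordinate} to $\E$ if each root $z$ has multiplicity at most $m_\E(z)$. An expansion \emph{has index sets} $\vec\E$ if each $p_\bullet$ can be chosen subordinate to $\E_\bullet$.

The sum $\E+\E'$ is formed as in Lemma \ref{lem:prod}, and the extended union $\E\cupx\E'$ has multiplicity function $m_\E+m_{\E'}$. The set $\bar j$ has the simple exponents $j,j+1,\dots$. Finally, $0\cupx\E$ is the smallest index set with multiplicities at least $m_\E+\mathbf 1_{\{0\}}$.

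\begin{prop}\label{prop:index}
In Theorem \ref{thm:exp}, let the coefficients of $W$ be smooth in $(\rho_-,\omega)\in[0,1]\times S^2$. Let $\E^{\Cb},\E^{\I},\vec\E^F,\vec\E^c$ be index sets for the data, the source and the coefficients of $\cN$. Suppose that
\begin{equation}\label{eq:index}
\E_-\supset\E^{\Cb}\cup\F_-,\qquad\E_0\supset\E^{\Cb}\cup(\F_-\cupx\F_0),\qquad\E_+\supset(\bar0\cupx\E_0)\cup\big((0\cupx\F_+)\cupx\F_0\big)
\end{equation}
for $\vec\F=\vec\E^F$ and for each $\vec\F=\vec\E^c+n\vec\E$. If $\psi^{\I}\ne0$, suppose also that $\E_-\supset\bar0$ and $\E_0\supset\bar1\cupx\E^{\I}$. Then $\psi$ has index sets $\vec\E$.
\end{prop}

\begin{proof}
We first show that in Proposition \ref{prop:linear}, a source with index sets $\vec\F$ gives a solution with index sets
\begin{equation}\label{eq:indexlin}
\E_-=\E^{\Cb}\cup\F_-,\qquad\E_0=\E_-\cupx\F_0,\qquad\E_+=(0\cupx\F_+)\cupx\E_0 .
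\end{equation}
The operator $W$ shifts index sets at $\mathcal I^\pm$ by $1$. So Step 1 gives $\E_-$, and $A$ preserves this index set.

For Step 2, choose $a_-=d_0<\dots<d_N=b_-$ with gaps at most $\delta$ and with no exponent of $\E_-$ among the interior points. Let the roots of $p_i$ be the exponents of $\E_-$ in $[d_{i-1},d_i]$, with multiplicity. If $g\in\B^\nu$ has index set $\E_-$ and weight $d_{i-1}$, then $p_i(Z_-)g$ has weight $d_i$ by Lemma \ref{lem:euler}, and hence so does $p_i(A)g$. Thus $p=p_1\cdots p_N$ works in \eqref{eq:kill}, and $pq$ is subordinate to $\E_0$.

For Step 3, list the exponents $z_1\le z_2\le\dots$ of $\E_0$ with multiplicity, and enlarge $p_0$ so that its roots are the first $J$ of them. Put $M_j(z)=m_{0\cupx\F_+}(z)+\#\{i>j:z_i=z\}$. Since the smallest roots are removed first,
\[
\max\big(m_{\F_+}(z),M_j(z-1)\big)\le M_{j+1}(z)-\mathbf 1_{\{0\}}(z).
\]
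So the induction based on \eqref{eq:top} and \eqref{eq:down} preserves the bounds $M_j-\mathbf 1_{\{0\}}$ for the multiplicities of $Y\Psi_j$ and $M_j$ for those of $\Psi_j$. The case $j=0$ completes the proof of \eqref{eq:indexlin}.

At each stage of the proof of Theorem \ref{thm:exp}, now apply \eqref{eq:indexlin} separately to the datum $\psi^{\Cb}$ and to each piece of the source in \eqref{eq:reduce}. The piece $L(\chi_-\psi^{\I})$ has index sets $(\bar1,\E^{\I},\emptyset)$. Multiplication by $\chi_-$ and $1-\chi_-$ splits $F$ and each monomial into pieces with index sets $(\F_-,\F_0,\emptyset)$ and $(\emptyset,\F_0,\F_+)$. All resulting index sets are contained in $\vec\E$.
\end{proof}

For example, let $\cN=0$, $\psi^{\Cb}\in H^{b_-}$, $\psi^{\I}\in H^{b_0}$ and $F\in H^{\ash}\cap H^{\vec b}$, with $b_->0$. Then $\psi$ has index sets $(\bar0,\bar1,\bar0\cupx\bar1)$ to order $\vec b$, as in \cite[Theorem 8.2a)]{KK25}.

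\begin{proof}[Proof of Corollary \ref{cor:phg} c)]
Here $a_->0$, so $\psi^{\I}=0$. By part b), we may take $a_+$ arbitrarily close to $0$. Theorem \ref{thm:exp} then applies with $\vec b=(a_-,a_0,b_+)$. The coefficients have index set $\bar1$ at $\scrip$, which is all that the preceding proof needs from $W$ at this order. All other given index sets are empty. So \eqref{eq:index} holds for $\vec\E=(\emptyset,\emptyset,\bar0)$, and Lemma \ref{lem:euler} gives the claim.
\end{proof}

With no incoming radiation, the expansions at $\scrim$ and $I^0$ merge into one. Say that $g\in\tilde H^{\vec a}$ has \emph{uniform index set} $\E$ if, for every $d$, some $q$ subordinate to $\E$ satisfies $q(Z_0)g\in|u|^{-d}\tilde H^{\vec a}$; likewise for $\tilde C^{\vec a}$. This expresses polyhomogeneity in $1/|u|$ on the second compactification used in \cite[Theorem 8.1]{KK25}.

\begin{prop}
Let the problem be compatible with no incoming radiation, with $\psi^{\Cb}$ polyhomogeneous. Suppose that $F/\rho_-$ has uniform index set $\E^F_0$, and that the coefficients $\tilde c$ of $\cN$ have uniform index sets $\E^c_0$ in $|u|^{-\delta}\tilde C^{(1-n)\vec a}$. If $\E_0$ contains $\E^{\Cb}$, $\E_0^F$ and each $\E^c_0+n\E_0$, then $\psi$ has uniform index set $\E_0$.
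\end{prop}

\begin{proof}
Suppose that $p(Z_0)\psi\in|u|^{-d}\tilde H^{\vec a}$ with $p$ subordinate to $\E_0$. For $d=0$, this is Theorem \ref{thm:scat}c). Fix an integer $k\ge d$, and let the roots of $q$ be a long initial segment of $\E_0$. The proof of Lemma \ref{lem:prod} gives $Lq(Z_0)\psi\in\rho_-|u|^{-d-\delta}\tilde H^{\vec a}$.

Moreover, $p(z)$ divides $q(z+j)$ for $0\le j\le k$. Since $Z_-=Z_0+Y$, the difference $q(Z_0)-q(Z_-)$ lies in the ideal generated by $Yp(Z_0)$ and $Y(Y-1)\cdots(Y-k)=v^{k+1}\pv^{k+1}$. Both generators map $\psi$ to functions of weight $a_-+d+1$ on $\Cb$. Hence $q(Z_0)\psi|_{\Cb}\in H^{a_-+d+\delta}(\Cb)$. The linear case of Theorem \ref{thm:scat} now gives $q(Z_0)\psi\in|u|^{-d-\delta}\tilde H^{\vec a}$.
\end{proof}

This also applies to each piece in the proof of Proposition \ref{prop:index}. So the last condition in \eqref{eq:index} may be used with this smaller $\E_0$.

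\subsection{The coefficients}\label{sec:coeff}

It remains to justify the algorithm of \cite[\S1.2.3]{KK25}. Under the hypotheses of Theorem \ref{thm:exp}, let $\psi^{(0)}=0$, and let $\psi^{(j+1)}$ be the solution, with the given data, of the linear problem
\[
L\psi^{(j+1)}=F+\cN(\psi^{(j)}).
\]
By \eqref{eq:gainN} and Theorem \ref{thm:exp}, all $\psi^{(j)}$ lie in $H^{\vec a}[\vec b\,]$. The difference $\psi-\psi^{(j+1)}$ has zero data and source $\cN(\psi)-\cN(\psi^{(j)})$. By \eqref{eq:gain} and Theorem \ref{thm:scat}, induction gives
\[
\psi-\psi^{(j)}\in H^{a_-+j\delta,\,a_0+j\delta,\,a_+}.
\]
For large $j$, the functions $\psi$ and $\psi^{(j)}$ therefore have the same terms at $\scrim$ and at $I^0$.

At $\scrip$, write the terms as $v^{-z}(\log v)^k\psi_{z,k}(u,\omega)$. Since $\psi-\psi^{(j)}$ has no terms at $I^0$, we have $\psi_{z,k}-\psi^{(j)}_{z,k}=O(|u|^{z-b_0+\epsilon})$ for every $\epsilon>0$. So the iterates give these coefficients to the order of the expansion. In addition, the equation gives
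\[
X\big((k+1)\psi_{z,k+1}-z\psi_{z,k}\big)=\G(\psi)_{z,k},
\]
and the right-hand side involves only terms of $\psi$ with smaller exponents. Thus every coefficient other than the radiation field $\psi_{0,0}$ follows from earlier ones by one integration in $u$. The constant is fixed by $\psi^{(j)}$, because $z<b_0$.

When $W=\mu\Delta$, each linear problem $L\psi=F$ can be solved by quadratures. On the spherical harmonics of degree $\ell$, commuting the equation $k$ times with $r^2\pv$ gives
\[
\pu\big(r^{-2k-2}(r^2\pv)^{k+1}\psi_\ell\big)=r^{-2k-2}(r^2\pv)^k\Big(\big(k(k+1)-\ell(\ell+1)\big)\psi_\ell-\mu^{-1}F_\ell\Big).
\]
The quantity differentiated on the left tends to $\pv^{k+1}\psi^{\I}_\ell$ at $\scrim$. For $k<\ell$, these identities determine $(r^2\pv)^{k+1}\psi_\ell$ along $\Cb$. For $k=\ell$, we have the conservation law of \cite{NP68}, which determines $(r^2\pv)^{\ell+1}\psi_\ell$ everywhere. Then $\ell+1$ integrations in $v$ give $\psi_\ell$. By Theorem \ref{thm:exp}, the coefficients of the expansions are smooth on $S^2$, so their sums over $\ell$ converge. This completes the proof of Theorem \ref{thm:main}.

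\end{document}
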